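\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage{hyperref}
\allowdisplaybreaks[1]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}
\title{\bf\Large An exact hypergraph Mantel theorem and its stability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\cT_r$ be the family of $r$-graphs with three edges $A,B,C$ such that $A\subseteq B\cup C$ and $B\cap C\not\subseteq A$. We prove that, for all $n\ge r\ge 2$, the balanced complete $r$-partite $r$-graph is the unique largest $\cT_r$-free $r$-graph on $n$ vertices. This settles a problem of Mubayi and Pikhurko on weakly triangle-free $r$-graphs, which Liu had solved for large $n$. We also prove Liu's Andr\'asfai--Erd\H{o}s--S\'os-type theorem with a constant that does not depend on $r$: minimum degree $0.999\,(n/r)^{r-1}$ forces $r$-partiteness. The optimal constant is known to be $4/5$ for $r\in\{2,3\}$, and we show that it is larger than $4/5$ for $r\ge 13$. The proofs use a random greedy process, a new correlation inequality, and a penalized Lagrangian.
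\end{abstract}

\section{Introduction}

An \textbf{$r$-graph} $\cH$ is a family of $r$-element subsets, called edges, of a finite set $V(\cH)$. We write $|\cH|$ for its number of edges and $\delta(\cH)$ for its minimum vertex degree. It is \textbf{$r$-partite} if $V(\cH)$ splits into $r$ classes so that no edge has two vertices in one class. It is \textbf{$\cF$-free} if none of its subgraphs is isomorphic to a member of the family $\cF$. Let $T^r(n)$ be the complete $r$-partite $r$-graph on $n$ vertices whose class sizes differ by at most one.

For $1\le i\le r-1$, let $\mathbb{T}_{r,i}$ be the $r$-graph on $2r-1$ vertices with three edges $A,B,C$ satisfying $|A\cap B|=i$, $A\cap C=A\setminus B$ and $|B\cap C|=1$. These $r$-graphs are called \textbf{triangles} (or tents), and $\Delta_r$ denotes the family of all of them. Their homomorphic images form the larger family $\cT_r$ of all $r$-graphs $\{A,B,C\}$ with
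\begin{align}\label{equ:T}
A\subseteq B\cup C\quad\text{and}\quad (B\cap C)\setminus A\neq\emptyset .
\end{align}
Note that \eqref{equ:T} forces the three edges to be distinct.

Mantel's theorem says that $T^2(n)$ is the largest triangle-free graph on $n$ vertices. Bollob\'as~\cite{Bol74} conjectured that $T^r(n)$ is the largest \textbf{cancellative} $r$-graph, that is, the largest one in which no edge contains the symmetric difference of two others. He proved the case $r=3$, Sidorenko~\cite{Sid87} the case $r=4$, and Frankl--F\"uredi~\cite{FF84} the case $n\le 2r$, but Shearer~\cite{She96} disproved the conjecture for large $r$. Mubayi and Pikhurko then proposed a repair. Call an $r$-graph \textbf{weakly triangle-free} if $|C\cap(A\triangle B)|\le |A\triangle B|/2$ for all edges $A,B,C$.

\begin{problem}[Mubayi--Pikhurko~{\cite[Problem~20]{MPS11}}]\label{PROB:MP}
Does every weakly triangle-free $r$-graph on $n$ vertices have at most $|T^r(n)|$ edges?
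\end{problem}

An $r$-partite $r$-graph is weakly triangle-free, a weakly triangle-free one is $\cT_r$-free, and a $\cT_r$-free one is cancellative. So the answer is positive for $r\le4$ and for $n\le 2r$. Using entropy, Chao--Yu~\cite{CY24} showed that $\Delta_r$ has Tur\'an density $r!/r^r$, which solves the problem asymptotically. Liu~\cite{Liu25} proved that for some $\varepsilon(r)>0$ and all large $n$, every $n$-vertex $\Delta_r$-free $r$-graph with minimum degree at least $(n/r)^{r-1}-\varepsilon(r)n^{r-1}$ is $r$-partite. This solved Problem~\ref{PROB:MP} for large $n$, and also when $r\mid n$. He gave no value for $\varepsilon(r)$ and asked for the optimal one. Later, I\v{l}kovi\v{c}--Yan~\cite{IY25} showed that the density result and the extremal result for large $n$ need only the triangles with $i\le\lceil r/e\rceil$, and Ma--Zhu~\cite{MZ25} sharpened this range for the density.

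Our first result solves Problem~\ref{PROB:MP} completely.

\begin{theorem}\label{THM:exact}
Let $n\ge r\ge2$. Every $\cT_r$-free $r$-graph $\cH$ on $n$ vertices satisfies $|\cH|\le|T^r(n)|$, with equality only if $\cH\cong T^r(n)$. In particular, $T^r(n)$ is the unique largest weakly triangle-free $r$-graph on $n$ vertices.
\end{theorem}

Our second result determines the optimal $\varepsilon(r)$ up to an absolute constant factor.

\begin{theorem}\label{THM:AES}
Let $n\ge r\ge2$, and let $\cH$ be an $n$-vertex $r$-graph with $\delta(\cH)\ge0.999\,(n/r)^{r-1}$.
\begin{enumerate}[label=(\roman*)]
\item If $\cH$ is $\cT_r$-free, then $\cH$ is $r$-partite.
\item If $\cH$ is $\Delta_r$-free and $n\ge N_0(r)$, then $\cH$ is $r$-partite.
\end{enumerate}
\end{theorem}

\noindent\textbf{Remarks.}
\begin{itemize}
\item The constant $0.999$ cannot be replaced by any number below $4/5$ (Proposition~\ref{PROP:construction}). Hence the optimal $\varepsilon(r)$ lies between $r^{1-r}/1000$ and $r^{1-r}/5$.
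\item We do not determine the optimal constant. It is $4/5$ for $r=2$ by Andr\'asfai--Erd\H{o}s--S\'os~\cite{AES74} and for $r=3$ by Liu--Ren--Wang~\cite{LRW24}. Proposition~\ref{PROP:construction} shows that this pattern fails for every $r\ge13$.
\item A statement for all $n$ needs $\cT_r$ rather than $\Delta_r$, since the complete $r$-graph on $2r-2$ vertices is $\Delta_r$-free. Our proofs use all the triangles, so they do not recover the reductions in~\cite{IY25,MZ25}.
\end{itemize}

Section~\ref{SEC:prelim} collects preliminary results. In Section~\ref{SEC:correlation} we prove a correlation inequality (Proposition~\ref{PROP:correlation}), from which Theorem~\ref{THM:exact} is deduced in Section~\ref{SEC:exact}. In Section~\ref{SEC:local} we bound the nontrivial local maxima of the Lagrangian polynomial (Proposition~\ref{PROP:local}), and in Section~\ref{SEC:extend} we show how to extend a partial $r$-partition (Proposition~\ref{PROP:extend}). These two results are combined in Section~\ref{SEC:AES} to prove Theorem~\ref{THM:AES}. Section~\ref{SEC:remark} gives the constructions and an open problem.

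\section{Preliminaries}\label{SEC:prelim}

For $r=2$ our theorems follow from those of Mantel and Andr\'asfai--Erd\H{o}s--S\'os, so we assume $r\ge3$ in their proofs. Logarithms are natural.

A \textbf{face} of $\cH$ is a subset of an edge. The \textbf{link} of a face $S$ is $L_{\cH}(S)\coloneqq\{E\setminus S\colon S\subseteq E\in\cH\}$, and $N(S)$ is the set of vertices $w\notin S$ for which $S\cup\{w\}$ is a face. We abbreviate $L_{\cH}(\{v\})$ to $L_{\cH}(v)$. Two distinct vertices are \textbf{adjacent} if some edge contains both, and $\cH$ is \textbf{$2$-covered} if every two vertices are adjacent. A \textbf{blowup} of $\cH$ replaces the vertices by disjoint sets and the edges by the corresponding complete $r$-partite $r$-graphs.

\subsection{Basic properties of triangle-free hypergraphs}

\begin{fact}\label{FACT:basic}
Let $\cH$ be a $\cT_r$-free $r$-graph.
\begin{enumerate}[label=(\roman*)]
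\item\label{F:blowup} Every blowup of $\cH$ is $\cT_r$-free, and the link of a face $S$ is $\cT_{r-|S|}$-free.
\item\label{F:links} Adjacent vertices have disjoint links.
\item\label{F:inject} For each $E\in\cH$, the map $E'\mapsto E'\setminus E$ is injective on $\cH$.
\end{enumerate}
\end{fact}

\begin{proof}[Proof of Fact~\ref{FACT:basic}]
Suppose $A,B,C$ satisfy \eqref{equ:T} in a blowup, and let $w\in(B\cap C)\setminus A$. Neither $B$ nor $C$ contains a second vertex from the class of $w$, so $A$ misses this class. Hence the projections of $A,B,C$ to $\cH$ satisfy \eqref{equ:T}. The statement on links is clear. For \ref{F:links}, if $S\in L_{\cH}(u)\cap L_{\cH}(v)$ and $u,v\in C$, then $S\cup\{u\},S\cup\{v\},C$ satisfy \eqref{equ:T}. For \ref{F:inject}, if $E'\ne E''$ and $E'\setminus E=E''\setminus E$, then $E',E'',E$ satisfy \eqref{equ:T}.
\end{proof}

\subsection{Intersecting families}

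Given an edge $E$ and a vertex $w$ of $\cH$, define
\begin{align*}
\cF_{E,w}\coloneqq\{I\subseteq E\colon w\in N(E\setminus I)\}
\quad\text{and}\quad
\gamma_i(E,w)\coloneqq\frac ir-\frac{\bigl|\cF_{E,w}\cap\binom Ei\bigr|}{\binom ri}
\quad\text{for } 0\le i\le r .
\end{align*}
The next lemma is a pointwise form of the superadditivity in~\cite[Lemma~7.2]{CY24}. Chen--Liu--Yang--Zhu~\cite{CLYZ26} applied the Erd\H{o}s--Ko--Rado theorem to such families in order to bound Tur\'an densities.

\begin{lemma}\label{LEMMA:gamma}
Let $\cH$ be $\cT_r$-free and write $\gamma_i=\gamma_i(E,w)$. The family $\cF_{E,w}$ is closed under taking supersets in $E$, and any two of its members (possibly equal) intersect. Moreover, $\gamma_0=0$ and
\begin{align}\label{equ:gamma}
\gamma_i\ge0\ \ (i\le r/2),\qquad \gamma_i+\gamma_{r-i}\ge0\ \ (i\le r),\qquad \gamma_{i+j}\le\gamma_i+\gamma_j\ \ (i+j\le r).
\end{align}
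Consequently, for all $c_1\ge\dots\ge c_r\ge0$,
\begin{align}\label{equ:pairing}
\sum_{i=1}^rc_i\gamma_i\ge\sum_{1\le i<r/2}(c_i-c_{r-i})\gamma_i\ge0 .
\end{align}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{LEMMA:gamma}]
Closure under supersets is clear. If $w\in E$, then $\cF_{E,w}$ consists of the sets containing $w$. If $w\notin E$ and $I,J\in\cF_{E,w}$ are disjoint, take edges $B\supseteq(E\setminus I)\cup\{w\}$ and $C\supseteq(E\setminus J)\cup\{w\}$. Then $E,B,C$ satisfy \eqref{equ:T}, a contradiction.

The Erd\H{o}s--Ko--Rado theorem~\cite{EKR61} states that, for $i\le r/2$, an intersecting family contains at most an $i/r$ fraction of the $i$-subsets of an $r$-set. This is the first inequality in \eqref{equ:gamma}. For disjoint $I,J$ we have $1_{\cF_{E,w}}(I)+1_{\cF_{E,w}}(J)\le1_{\cF_{E,w}}(I\cup J)\le 1$, and averaging gives the other two. Pairing $i$ with $r-i$ gives \eqref{equ:pairing}.
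\end{proof}

\subsection{Lagrangian}

A \textbf{weighting} of $\cH$ is a nonnegative vector $x=(x_v)_{v\in V(\cH)}$. Put $x(S)\coloneqq\sum_{v\in S}x_v$, $x^S\coloneqq\prod_{v\in S}x_v$ and $|x|\coloneqq x(V(\cH))$. The \textbf{Lagrangian polynomial} is $P(x)\coloneqq\sum_{E\in\cH}x^E$, and $\partial_vP$ denotes its derivative in $x_v$.

Chao--Yu~\cite[Theorem~7.1]{CY24} proved that $P(x)\le(|x|/r)^r$ if $\cH$ is $\cT_r$-free. (This also follows by applying Theorem~\ref{THM:exact} to blowups.) Applying the bound to $\cH$ and to its links, and using $t\le e^{t-1}$, we obtain for such $\cH$ that
\begin{align}\label{equ:Lagrangian}
P(x)\le e^{|x|-r},\qquad \partial_vP(x)\le e^{|x|-r+1},\qquad \partial_u\partial_vP(x)\le e^{|x|-r+2}.
\end{align}

\section{A correlation inequality}\label{SEC:correlation}

Fix an integer $k\ge1$, and let $\mu$ be the probability measure on $(0,1]$ with density $ku^{k-1}$. Call $\psi\colon(0,1]^d\to(0,\infty)$ \textbf{admissible} if, as a function of any single variable $u_i$, it is nondecreasing while $\psi/u_i$ is nonincreasing. The aim of this section is the following inequality. As in the usual proof of Harris's inequality~\cite{Har60}, we reduce it to one variable.

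\begin{proposition}\label{PROP:correlation}
If $\psi_1,\dots,\psi_m$ are admissible functions on $(0,1]^d$, then
\begin{align*}
\int\frac{\psi_1\cdots\psi_m}{(u_1\cdots u_d)^k}\,d\mu^d\ \ge\ \Bigl(1+\frac1k\Bigr)^{kd}\prod_{j=1}^m\int\psi_j\,d\mu^d .
\end{align*}
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{PROP:correlation}]
Integrating out one variable preserves admissibility. So the general case follows from the case $d=1$, applied to one variable after another. Let $d=1$. We may assume that $\psi_j(1)=1$ for all $j$ and, after adding constant functions, that $m\ge k+1$. Then $u\le\psi_j(u)\le1$, so the logarithms below are integrable.

Write $\mu(\psi)\coloneqq\int\psi\,d\mu$, and let $\mu_\psi$ be the probability measure $\psi\,d\mu/\mu(\psi)$. Write $\phi\succeq\psi$ if $\phi/\psi$ is nondecreasing. Admissibility means $u\succeq\psi\succeq1$. Chebyshev's inequality says that two nondecreasing functions are nonnegatively correlated under any probability measure on an interval. Applied under $\mu_\psi$ to $f$ and $\phi/\psi$, it gives
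\begin{align}\label{equ:domination}
\int f\,d\mu_\phi\ge\int f\,d\mu_\psi\qquad\text{if $\phi\succeq\psi$ and $f$ is nondecreasing.}
\end{align}

\begin{claim}\label{CLAIM:sort}
We may assume that $\psi_1\succeq\psi_2\succeq\dots\succeq\psi_m$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{CLAIM:sort}]
An admissible $\psi$ with $\psi(1)=1$ is determined by the derivative of the Lipschitz function $s\mapsto\log\psi(e^s)$. This derivative, which we call the slope of $\psi$, may be any measurable function with values in $[0,1]$. Let $\phi\vee\psi$ and $\phi\wedge\psi$ be the functions whose slopes are the pointwise maximum and minimum of the slopes of $\phi$ and $\psi$. Their product is $\phi\psi$.

Put $\chi\coloneqq\phi\wedge\psi$. The functions $\phi/\chi$ and $\psi/\chi$ are nondecreasing, and their product is $(\phi\vee\psi)/\chi$. Chebyshev's inequality under $\mu_\chi$ therefore gives $\mu(\phi\vee\psi)\mu(\phi\wedge\psi)\ge\mu(\phi)\mu(\psi)$. So replacing $(\psi_j,\psi_{j+1})$ by $(\psi_j\vee\psi_{j+1},\psi_j\wedge\psi_{j+1})$ preserves the left side of the desired inequality and does not decrease the right side. The fixed finite sequence of such replacements used in bubble sort orders the slopes at every point.
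\end{proof}

Let $\nu\coloneqq\mu_{\psi_{k+1}}$. By Jensen's inequality,
\begin{align}\label{equ:Jensen}
\int\frac{\psi_1\cdots\psi_m}{u^k}\,d\mu
\ge\mu(\psi_{k+1})\exp\Bigl(\sum_{j\le k}\int\log\frac{\psi_j}{u}\,d\nu+\sum_{j>k+1}\int\log\psi_j\,d\nu\Bigr).
\end{align}
If $j>k+1$, then $\psi_{k+1}\succeq\psi_j$ and $\log\psi_j$ is nondecreasing. By \eqref{equ:domination} and Jensen's inequality,
\begin{align*}
\int\log\psi_j\,d\nu\ge\int\log\psi_j\,d\mu_{\psi_j}\ge-\log\int\frac1{\psi_j}\,d\mu_{\psi_j}=\log\mu(\psi_j).
\end{align*}
If $j\le k$, then $\psi_j\succeq\psi_{k+1}$ and $\log(\psi_j/u)$ is nonincreasing. In the same way,
\begin{align*}
\int\log\frac{\psi_j}{u}\,d\nu\ge\int\log\frac{\psi_j}{u}\,d\mu_{\psi_j}\ge-\log\int\frac u{\psi_j}\,d\mu_{\psi_j}=\log\frac{\mu(\psi_j)}{\mu(u)}.
\end{align*}
Since $\mu(u)=k/(k+1)$, substituting these bounds into \eqref{equ:Jensen} completes the proof.
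\end{proof}

\section{Proof of Theorem~\ref{THM:exact}}\label{SEC:exact}

We use a random ordering of the vertices, as in the probabilistic proof of the Caro--Wei bound~\cite{AS}, and show that each edge is selected with probability at least $1/|T^r(n)|$.

\begin{proof}[Proof of Theorem~\ref{THM:exact}]
Let $\cH$ be a nonempty $\cT_r$-free $r$-graph on a set $V$ of $n=kr+b$ vertices, where $k\ge1$ and $0\le b<r$. Then $|T^r(n)|=k^r(1+1/k)^b$.

Give the vertices independent uniform labels $U_v\in(0,1]$ and scan them in decreasing order of label. Keep a vertex if it forms a face together with the vertices kept so far. The final set is a maximal face, hence an edge. If $p(E)$ is the probability that this edge is $E$, then $\sum_{E\in\cH}p(E)=1$.

Fix $E\in\cH$. For $w\in V$ and $u\in(0,1]^E$, let
\begin{align*}
\tau_w(u)\coloneqq\min_{I\in\cF_{E,w}}\max_{v\in I}u_v,
\end{align*}
with $\tau_w\coloneqq1$ if $\cF_{E,w}$ is empty. Maxima and minima of admissible functions are admissible, so $\tau_w$ is admissible. Also, $\tau_v(u)=u_v$ for $v\in E$.

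The process outputs $E$ exactly when no $w\notin E$ forms a face with the vertices of $E$ scanned before it. For a given $w$, this says that $\{v\in E\colon U_v<U_w\}\notin\cF_{E,w}$. Up to a null event, that is equivalent to $U_w<\tau_w((U_v)_{v\in E})$. Hence, by Proposition~\ref{PROP:correlation},
\begin{align}\label{equ:pE}
p(E)=\int\prod_{w\notin E}\tau_w(u)\,du
=\frac1{k^r}\int\frac{\prod_{w\in V}\tau_w}{\prod_{v\in E}u_v^k}\,d\mu^r
\ge\frac{(1+1/k)^{kr}}{k^r}\prod_{w\in V}\int\tau_w\,d\mu^r .
\end{align}

\begin{claim}\label{CLAIM:tau}
We have $\int\tau_w\,d\mu^r\ge k/(k+1)$. If $k\ge2$ and equality holds, then $\cF_{E,w}$ contains a singleton.
\end{claim}

\begin{proof}[Proof of Claim~\ref{CLAIM:tau}]
For $t<1$, we have $\tau_w(u)\le t$ iff $\{v\in E\colon u_v\le t\}\in\cF_{E,w}$. Under $\mu^r$, this set contains each vertex of $E$ independently with probability $t^k$. Thus, with $\gamma_i=\gamma_i(E,w)$,
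\begin{align*}
\mu^r\{\tau_w>t\}=1-t^k+\sum_{i=1}^r\binom rit^{ki}(1-t^k)^{r-i}\gamma_i .
\end{align*}
Integrating over $t\in(0,1)$ gives
\begin{align*}
\int\tau_w\,d\mu^r=\frac k{k+1}+\sum_{i=1}^rc_i\gamma_i,
\qquad\text{where}\quad c_i\coloneqq\frac{r!\,\Gamma(i+1/k)}{k\cdot i!\,\Gamma(r+1+1/k)} .
\end{align*}
Since $c_{i+1}/c_i=(i+1/k)/(i+1)\le1$, the bound follows from \eqref{equ:pairing}. If $k\ge2$, then $c_1>c_{r-1}$, so equality forces $\gamma_1=0$.
\end{proof}

By \eqref{equ:pE} and Claim~\ref{CLAIM:tau}, every edge satisfies $p(E)\ge k^{-r}(1+1/k)^{kr-n}=1/|T^r(n)|$. Summing over $E$ gives $|\cH|\le|T^r(n)|$.

Suppose that $|\cH|=|T^r(n)|$, and fix $E\in\cH$. We show that each vertex $w$ lies in one of the sets $N(E\setminus\{v\})$ with $v\in E$. If $k\ge2$, this follows from the equality case of Claim~\ref{CLAIM:tau}. If $k=1$, then $|\cH|=2^{n-r}$, so the injection in Fact~\ref{FACT:basic}~\ref{F:inject} is onto the subsets of $V\setminus E$. In particular, each $w\notin E$ has an edge $E'$ with $E'\setminus E=\{w\}$, as required.

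By Fact~\ref{FACT:basic}~\ref{F:links}, none of the $r$ sets $N(E\setminus\{v\})$ contains two adjacent vertices. So $\cH$ is $r$-partite, and therefore $\cH\cong T^r(n)$.
\end{proof}

\section{Local maxima of the Lagrangian polynomial}\label{SEC:local}

Liu~\cite[Proposition~3.1]{Liu25} showed that, for a $2$-covered $\cT_r$-free $r$-graph, the global maxima of $P$ on a simplex are supported on single edges. Here we show that all other local maxima are smaller by a factor that does not depend on $r$.

\begin{proposition}\label{PROP:local}
Let $\cH$ be a $2$-covered $\cT_r$-free $r$-graph with more than $r$ vertices. If a positive weighting $x$ is a local maximum of $\log P(x)-|x|$, then $\log P(x)\le-0.01$.
\end{proposition}

We move $x$ along the segment towards a random edge. The next lemma bounds from below the value of $P$ on this segment.

\begin{lemma}\label{LEMMA:segment}
Let $\cH$ be a nonempty $\cT_r$-free $r$-graph and let $x$ be a positive weighting with $|x|=r$. Choose an edge $E$ with probability $x^E/P(x)$. Then, for every $t\in[0,1]$,
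\begin{align*}
\EE\log P\bigl(tx+(1-t)1_E\bigr)\ge8\log P(x).
\end{align*}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{LEMMA:segment}]
Let $c\coloneqq-\log P(x)$, which is nonnegative by \eqref{equ:Lagrangian}. For a face $S$, let $\lambda(S)\coloneqq\sum_{S'\in L_{\cH}(S)}x^{S'}$. Order $E$ uniformly at random, and let $S_i$ be the set of its first $r-i$ vertices. Thus $\lambda(S_r)=P(x)$ and $\lambda(S_0)=1$. Expanding the products gives
\begin{align*}
P\bigl(tx+(1-t)1_E\bigr)=\sum_{S\subseteq E}(1-t)^{|S|}t^{r-|S|}\lambda(S).
\end{align*}
By concavity of the logarithm, it suffices to prove that $\EE\log\lambda(S_j)\ge-8c$ for every $j$.

Put $g_i\coloneqq i-\EE\,x(N(S_i))=\EE\sum_wx_w\gamma_i(E,w)$. The numbers $g_i$ inherit \eqref{equ:gamma} and \eqref{equ:pairing}. Given $S_i$, the next vertex is $v\in N(S_i)$ with probability $x_v\lambda(S_i\cup\{v\})/(i\lambda(S_i))$. Therefore
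\begin{align*}
\EE\log\frac{\lambda(S_i)}{\lambda(S_{i-1})}\le\EE\frac{\lambda(S_i)}{\lambda(S_{i-1})}-1=\frac{\EE\,x(N(S_i))}i-1=-\frac{g_i}i .
\end{align*}
Summing over all $i\in[r]$ and using \eqref{equ:pairing}, we get
\begin{align}\label{equ:small-i}
c\ge\sum_{i=1}^r\frac{g_i}i\ge\sum_{1\le i<r/2}\Bigl(\frac1i-\frac1{r-i}\Bigr)g_i\ge\frac3{2r}\sum_{1\le i\le r/3}g_i .
\end{align}
Summing only over $i>j$ and using \eqref{equ:gamma}, we get
\begin{align}\label{equ:large-i}
\EE\log\lambda(S_j)\ge-c+\sum_{i>j}\frac{g_i}i\ge-c-\sum_{1\le i<r/2}\frac{g_i}{r-i}\ge-c-\frac2r\sum_{1\le i<r/2}g_i .
\end{align}
For $r/3<i<r/2$ we have $g_i\le g_{\lfloor i/2\rfloor}+g_{\lceil i/2\rceil}$, and both indices on the right lie in $[1,r/3]$. Each index occurs at most four times in this way. Hence $\sum_{i<r/2}g_i\le5\sum_{i\le r/3}g_i\le10rc/3$ by \eqref{equ:small-i}. So the right side of \eqref{equ:large-i} is at least $-23c/3\ge-8c$.
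\end{proof}

\begin{proof}[Proof of Proposition~\ref{PROP:local}]
Suppose that $\log P(x)>-0.01$. At a local maximum, $\partial_vP(x)=P(x)$ for all $v$, so $|x|=r$ by Euler's identity. Choose $E$ as in Lemma~\ref{LEMMA:segment}. Then $\PP[v\in E]=x_v$, so $x_v\le1$. Put
\begin{align*}
\sigma\coloneqq x(V(\cH)\setminus E)=\sum_{v\in E}(1-x_v)\quad\text{and}\quad\bar\sigma\coloneqq\EE\sigma .
\end{align*}
By Fact~\ref{FACT:basic}~\ref{F:links} and~\ref{F:inject}, the edges $E'\ne E$ give distinct sets $E'\setminus E$, each of size at least two.

\begin{claim}\label{CLAIM:sigma}
We have $\bar\sigma\ge2/3$ and $\EE\sigma^2\le2.5\,\bar\sigma^2$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{CLAIM:sigma}]
Take a vertex $w\notin E$. Since all weights are at most $1$,
\begin{align*}
0.99<P(x)=\partial_wP(x)\le\sum_{\emptyset\ne J\subseteq V(\cH)\setminus E}x^J\le e^\sigma-1 .
\end{align*}
So $\sigma>2/3$ for every $E$.

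Let $y_v\coloneqq1-x_v\in[0,1]$, and replace each $x_v$ by $x_v(1+sy_v)$. This multiplies $P(x)$ by $\EE\prod_{v\in E}(1+sy_v)$ and changes $|x|$ linearly in $s$. The second derivative of $\log P$ at $s=0$ is therefore nonpositive, that is, $\EE\sigma^2-\EE\sum_{v\in E}y_v^2-\bar\sigma^2\le0$. Hence $\EE\sigma^2\le\bar\sigma^2+\bar\sigma\le2.5\,\bar\sigma^2$.
\end{proof}

Let $t\coloneqq1/(6\bar\sigma)<1$, $z\coloneqq tx+(1-t)1_E$ and $\eta\coloneqq t\sigma$. Then $z_v\le1$ for $v\in E$, and $\sum_{v\in E}(1-z_v)=z(V(\cH)\setminus E)=\eta$. It follows that
\begin{align*}
P(z)\le z^E+\sum_{J\subseteq V(\cH)\setminus E,\ |J|\ge2}z^J\le e^{-\eta}+e^\eta-1-\eta .
\end{align*}
For $\eta\le1$, the right side is at most $1-\eta+1.1\eta^2$. For $\eta>1$, we use instead that $P(z)\le1$, by \eqref{equ:Lagrangian}. In both cases $\log P(z)\le-\eta+1.1\eta^2$. Now Lemma~\ref{LEMMA:segment} and Claim~\ref{CLAIM:sigma} give
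\begin{align*}
8\log P(x)\le-\frac16+\frac{1.1\cdot2.5}{36}<-0.09,
\end{align*}
a contradiction.
\end{proof}

\section{Extending a partition}\label{SEC:extend}

The following is a version of the vertex-extendability of $\mathbb{T}_{r,1}$ from~\cite[Proposition~4.1]{Liu25}. It allows many exceptional vertices, and its constants do not depend on $r$.

\begin{proposition}\label{PROP:extend}
Let $N$ be sufficiently large in terms of $r$, and let $\cH$ be a $\mathbb{T}_{r,1}$-free $r$-graph with at most $(r+0.0011)N$ vertices. Suppose that $\cG\subseteq\cH$ is an $r$-partite subgraph with vertex set $A$ such that
\begin{enumerate}[label=(\roman*)]
\item $|\cG|\ge0.9716N^r$ and $\delta(\cG)\ge0.814N^{r-1}$, and
\item for every $w\in V(\cH)$, at least $0.814N^{r-1}$ members of $L_{\cH}(w)$ are contained in $A$.
\end{enumerate}
Then $\cH$ is $r$-partite.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{PROP:extend}]
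Asymptotic notation refers to $N\to\infty$ with $r$ fixed, and adjacency refers to $\cH$. Let $A_1,\dots,A_r$ be the classes of $\cG$. Put $a_i\coloneqq|A_i|/N$, $M\coloneqq\prod_j|A_j|$ and $M_i\coloneqq M/|A_i|$. Since $a_j\le e^{a_j-1}$, we have $M\le e^{0.0011}N^r$ and $M_i\le e^{1.0011-a_i}N^{r-1}$. So $a_ie^{1.0011-a_i}\ge0.9716$, which forces $a_i>0.77$ and hence $M_i<1.27N^{r-1}$. Therefore
\begin{align}\label{equ:relative}
|\cG|\ge0.97M\quad\text{and}\quad0.814N^{r-1}\ge0.64\max_iM_i .
\end{align}

Call two distinct vertices \textbf{similar} if their links in $\cH$ intersect. If $u,v$ lie in an edge $C$ and $S\in L_{\cH}(u)\cap L_{\cH}(v)$, then $S$ meets $C$, as otherwise $S\cup\{u\},S\cup\{v\},C$ form a copy of $\mathbb{T}_{r,1}$. This has two consequences.
\begin{enumerate}[label=(\alph*)]
\item\label{E:a} The links of two adjacent vertices have $O(N^{r-2})$ common members.
\item\label{E:b} Two similar vertices lie in $O(N^{r-3})$ common edges.
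\end{enumerate}
By \eqref{equ:relative}, the links of two vertices of $A_i$ have at least $0.28M_i$ common members. So, by \ref{E:a}, no $A_i$ contains two adjacent vertices.

Choose $v_i\in A_i$ independently and uniformly for $i\in[r]$. Let $Q\coloneqq\{v_1,\dots,v_r\}$, and let $X$ be the number of similar pairs in $Q$.

\begin{claim}\label{CLAIM:similar}
We have $\EE X\le0.06$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{CLAIM:similar}]
For $v\in A_i$, let $q_j(v)$ be the fraction of $A_j$ that is similar to $v$. By \ref{E:b}, only $O(N^{r-2})$ edges through $v$ contain a vertex similar to $v$. Thus $0.64\le\prod_{j\ne i}(1-q_j(v))+o(1)$, and so $\sum_{j\ne i}q_j(v)\le0.45$.

Put $m\coloneqq\EE X$. Counting equal, overlapping and disjoint pairs of indices separately, we get $\EE X^2\le m+0.9m+m^2$. By the Cauchy--Schwarz inequality, $\PP[X>0]\ge m/(1.9+m)$. On the other hand, \ref{E:b} gives $\PP[X>0]\le\PP[Q\notin\cG]+o(1)\le0.03+o(1)$. The claim follows.
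\end{proof}

For a vertex $w$ of $\cH$, let $Z_i$ be the event that $Q\setminus\{v_i\}\in L_{\cH}(w)$, and put $\theta_i(w)\coloneqq\PP[Z_i]$.

\begin{claim}\label{CLAIM:type}
For every $w\in V(\cH)$, there is an $i\in[r]$ with $\theta_i(w)\ge0.64$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{CLAIM:type}]
Write $\theta_i=\theta_i(w)$. A member of $L_{\cH}(w)$ inside $A$ meets each class at most once, so $\sum_i\theta_i\ge0.64$ by \eqref{equ:relative}. Let $B_i$ be the set of vertices of $A_i$ adjacent to $w$. For $j\ne i$, the event $Z_j$ implies $v_i\in B_i$. Hence we are done if some $B_i$ is empty.

Suppose that no $B_i$ is empty. Applying \ref{E:a} to $w$ and a vertex of $B_i$ gives $\theta_i\le0.36+o(1)\le0.37$. Let $Y$ be the number of the events $Z_i$ that occur. If $Z_i$ and $Z_j$ both occur, then $v_i$ and $v_j$ are similar. Thus $Y\le1_{\{Y>0\}}+X$, and by Claim~\ref{CLAIM:similar},
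\begin{align*}
\PP[v_i\in B_i]\ge\PP[Y>0]-\theta_i\ge0.64-0.06-0.37=0.21 .
\end{align*}
The event $Z_i$ is independent of $v_i$. Also, by \ref{E:a}, the probability that $Z_i$ occurs, $v_i\in B_i$ and $Q\in\cG$ is $o(1)$. Therefore
\begin{align*}
0.64\cdot0.21\le\sum_i\PP[Z_i\text{ and }v_i\in B_i]\le\EE\bigl[Y1_{\{Q\notin\cG\}}\bigr]+o(1)\le0.03+0.06+o(1),
\end{align*}
which is false for large $N$.
\end{proof}

By Claim~\ref{CLAIM:type}, the $r$ sets $\{w\colon\theta_i(w)\ge0.64\}$ cover $V(\cH)$. Two vertices in the $i$-th set have at least $0.28M_i$ common link members, so by \ref{E:a} they are not adjacent. Hence $\cH$ is $r$-partite.
\end{proof}

\section{Proof of Theorem~\ref{THM:AES}}\label{SEC:AES}

For a weighting $x$ of $\cH$, let $D(x)$ be the minimum of $x(R)$ over all vertex sets $R$ whose deletion leaves an $r$-partite $r$-graph. The function $D$ is homogeneous of degree one, and it is nondecreasing and $1$-Lipschitz in each coordinate. We first restate Proposition~\ref{PROP:extend} for weightings.

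\begin{lemma}\label{LEMMA:weighted}
Let $\cH$ be $\cT_r$-free. Suppose that a positive weighting $x$ satisfies $|x|\le r+0.0011$, $P(x)\ge0.9989$, $D(x)\le0.01$, and $\partial_vP(x)\ge0.889$ for every $v$. Then $\cH$ is $r$-partite.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{LEMMA:weighted}]
Let $R$ attain $D(x)$, and obtain $x'$ from $x$ by setting the weights on $R$ to zero. By \eqref{equ:Lagrangian},
\begin{align*}
P(x')\ge0.9989-0.01e^{1.0011}>0.9716
\quad\text{and}\quad
\partial_vP(x')\ge0.889-0.01e^{2.0011}>0.814
\end{align*}
for every $v\in V(\cH)$. Blow up each vertex $v$ to $\lfloor Nx_v\rfloor$ vertices, with $N$ large. The blowup is $\mathbb{T}_{r,1}$-free by Fact~\ref{FACT:basic}~\ref{F:blowup}. Proposition~\ref{PROP:extend} applies to it, with $\cG$ the blowup of $\cH-R$. So the blowup is $r$-partite, and hence so is $\cH$.
\end{proof}

Next we improve the first bound in \eqref{equ:Lagrangian} by a term that measures the distance from being $r$-partite. We maximize a penalized functional, an idea borrowed from the selection principle of Cicalese--Leonardi~\cite{CL12}. The last step is the usual symmetrization argument (see e.g.~\cite{LMR23}).

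\begin{proposition}\label{PROP:stability}
Every weighting $x$ of a $\cT_r$-free $r$-graph $\cH$ satisfies
\begin{align*}
P(x)\le\exp\bigl(|x|-r-0.11\min\{D(x),0.01\}\bigr).
\end{align*}
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{PROP:stability}]
Let $\Phi(x)\coloneqq\log P(x)+r-|x|+0.11\min\{D(x),0.01\}$, and suppose that $\Phi$ takes a positive value. The function $e^{\Phi}$ is continuous and tends to zero as $|x|\to\infty$, so $\Phi$ attains its maximum.

\begin{claim}\label{CLAIM:far}
Every maximizer $x$ of $\Phi$ satisfies $\log P(x)>-0.0011$ and $D(x)>0.01$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{CLAIM:far}]
Let $x_v>0$. Increasing and decreasing $x_v$ slightly shows that
\begin{align*}
0.89P(x)\le\partial_vP(x)\le P(x).
\end{align*}
By Euler's identity $|x|\ge r$, so $\Phi(x)>0$ gives $\log P(x)>-0.0011$. In particular, $P(x)\ge0.9989$ and $\partial_vP(x)\ge0.889$. For $0<s<1$ we have
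\begin{align*}
0\ge\Phi(sx)-\Phi(x)\ge r\log s+(1-s)(|x|-0.0011),
\end{align*}
and letting $s\to1$ gives $|x|\le r+0.0011$.

If $D(x)\le0.01$, then by Lemma~\ref{LEMMA:weighted} the support of $x$ induces an $r$-partite subgraph. Then $D(x)=0$, and $\Phi(x)\le0$ by \eqref{equ:Lagrangian}, a contradiction.
\end{proof}

Choose a maximizer $x$ with the smallest support, and let $\cH'$ be the subgraph induced by this support. Since $D(x)>0.01$, the $r$-graph $\cH'$ has more than $r$ vertices, and $x$ is a local maximum of $\log P(x)-|x|$ on $\cH'$. In particular, $\partial_vP(x)=P(x)$ for all $v\in V(\cH')$.

Suppose that two vertices $u,v$ of $\cH'$ are not adjacent in $\cH'$. Moving weight continuously from $u$ to $v$ changes neither $P(x)$ nor $|x|$. So $x$ remains a maximizer as long as $D(x)\ge0.01$, and by Claim~\ref{CLAIM:far} the value $D(x)=0.01$ is never reached. We can therefore move all the weight of $u$, which contradicts the choice of $x$.

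Thus $\cH'$ is $2$-covered. Proposition~\ref{PROP:local} now gives $\log P(x)\le-0.01$, contradicting Claim~\ref{CLAIM:far}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:AES}]
We prove (i) under the weaker assumption $\delta(\cH)\ge0.99895\,(n/r)^{r-1}$. Give each vertex the weight $r/n$. Then $|x|=r$ and $\partial_vP(x)\ge0.99895$ for all $v$, so $P(x)\ge0.99895>e^{-0.0011}$. Proposition~\ref{PROP:stability} gives $D(x)<0.01$, and Lemma~\ref{LEMMA:weighted} shows that $\cH$ is $r$-partite.

For (ii), let $n\to\infty$ and put $N\coloneqq n/r$. Each $F\in\cT_r$ has a fixed blowup that contains a member of $\Delta_r$. So, by supersaturation, $\cH$ contains $o(n^{|V(F)|})$ copies of $F$. The Hypergraph Removal Lemma~\cite{Gow07,NRS06,RS04} states that these copies can then be destroyed by deleting $o(n^r)$ edges. Thus, as in~\cite{Liu25}, deleting $o(n^r)$ edges makes $\cH$ $\cT_r$-free. All but $o(n)$ vertices lose only $o(n^{r-1})$ edges in this step.

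Deleting the exceptional vertices leaves a $\cT_r$-free subgraph $\cG$ on $n-o(n)$ vertices with $\delta(\cG)\ge(0.999-o(1))N^{r-1}$. By the previous paragraph on (i), $\cG$ is $r$-partite. Moreover, $|\cG|\ge(0.999-o(1))N^r$, and the link of every vertex of $\cH$ has at least $(0.999-o(1))N^{r-1}$ members inside $V(\cG)$. By Proposition~\ref{PROP:extend}, $\cH$ is $r$-partite.
\end{proof}

\section{Concluding remarks}\label{SEC:remark}

Let $\rho(r)$ be the infimum of all $\rho$ such that, for large $n$, every $n$-vertex $\Delta_r$-free $r$-graph with minimum degree at least $\rho\,(n/r)^{r-1}$ is $r$-partite. Theorem~\ref{THM:AES} gives $\rho(r)\le0.999$, and we have not tried to optimize this number. For $1/2\le a\le1$, define
\begin{align*}
f_r(a)\coloneqq(1+a^2)^{r-2}\left(\frac r{2+a+(r-2)(1+a^2)}\right)^{r-1}.
\end{align*}
For $a=1/2$ and $r\in\{2,3\}$, the construction below is the extremal one from~\cite{AES74,LRW24}.

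\begin{proposition}\label{PROP:construction}
For every $r\ge2$ we have $\rho(r)\ge\max_{1/2\le a\le1}f_r(a)$. In particular,
\begin{align*}
\rho(r)\ge\max\left\{\frac45,\ \frac12\Bigl(\frac{2r}{2r-1}\Bigr)^{r-1}\right\}.
\end{align*}
The second term exceeds $4/5$ for $r\ge13$ and tends to $\sqrt e/2=0.824\ldots$ as $r\to\infty$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{PROP:construction}]
By continuity we may assume that $a<1$ is rational. Let $m$ be large and such that $am$ and $a^2m$ are integers. Let $G$ be the blowup of a $5$-cycle with consecutive class sizes $am,am,am,(1-a)m,(1-a)m$. It has $(2+a)m$ vertices, $(1+a^2)m^2$ edges and minimum degree $m$. Add $r-2$ new classes, each of size $(1+a^2)m$. Let $\cH$ consist of all sets formed by an edge of $G$ and one vertex from each new class. With $n\coloneqq|V(\cH)|$, we have
\begin{align*}
\delta(\cH)=(1+a^2)^{r-2}m^{r-1}=f_r(a)\,(n/r)^{r-1}.
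\end{align*}

The graph of adjacent pairs of $\cH$ has chromatic number $r+1$, so $\cH$ is not $r$-partite. This graph has clique number $r$, whereas edges satisfying \eqref{equ:T} would give a clique $A\cup\{w\}$ with $w\in(B\cap C)\setminus A$. So $\cH$ is $\cT_r$-free.

The two terms in the maximum are $f_r(1/2)$ and $f_r(1)$. The latter increases with $r$, and $f_{13}(1)=\frac12(26/25)^{12}>0.8$.
\end{proof}

The bound in Proposition~\ref{PROP:construction} is sharp for $r\in\{2,3\}$, and we know of no better construction for larger $r$.

\begin{problem}
Is $\rho(r)=\max_{1/2\le a\le1}f_r(a)$ for every $r\ge4$?
\end{problem}

\end{document}
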